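\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\suchthat}{\mathrel{;}}
\newcommand{\eps}{\varepsilon}

\title[Continuity of unbounded envelopes by truncation]{Continuity of unbounded \\ plurisubharmonic envelopes by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Nilsson's theorem on the continuity of the Perron--Bremermann envelope $P\phi$ on a bounded B-regular domain, where $\phi$ may have both positive and negative poles. Adding a small multiple of a strong minorant, or subtracting one of a strong majorant, shows that on the set in question $P\phi$ is the locally uniform limit of the envelopes of the truncations of $\phi$. These are continuous by Walsh's translation argument, which we include. No Jensen measures, duality or approximation theorems are used.
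\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega \subset \C^n$ is called \textit{B-regular}~\cite{sibony} if each real-valued continuous function on $\bd\Omega$ is the restriction of a function in $\psh(\Omega)\cap C(\bar\Omega)$. On such a domain, consider the Perron--Bremermann envelope
\[
 P\phi(z) = \sup\big\{u^*(z) \suchthat u \in \psh(\Omega),\ u^* \le \phi\big\}, \qquad z \in \bar\Omega,
\]
of a function $\phi\colon \bar\Omega \to [-\infty,+\infty]$. Here $u^*(z)$ and $u_*(z)$ are the upper and lower limits of $u(x)$ as $\Omega \ni x \to z$, with $x=z$ allowed. A plurisubharmonic function satisfies $u^*=u$ in $\Omega$, so the star only supplies its boundary values. We assume throughout that $\phi^*=\phi_*$ on $\bar\Omega$, with $\phi$ the common value. In other words, $\phi$ is continuous as a map into $[-\infty,+\infty]$. The constraint $u^*\le\phi$ then just says that $u \le \phi$ on $\Omega$.

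For real-valued $\phi$, the continuity of $P\phi$ goes back to Walsh~\cite{walsh}. Nilsson and Wikstr\"om~\cite{nilsson-wikstrom} admitted certain functions with positive poles, and Nilsson \cite[Theorem~4.8]{nilsson} admitted poles of both signs. He proved that if $\phi$ has a strong minorant $v$ and a strong majorant $w$ (see Definition~\ref{def:strong}), then $P\phi$ is continuous on
\[
 \{z \in \bar\Omega \suchthat v_*(z) \neq -\infty\} \cap \{z \in \bar\Omega \suchthat w^*(z) \neq +\infty\}.
\]
His proof treats the two signs by different methods. For the positive poles it uses tame functions, a harmonic majorant, the Brelot--Cartan theorem and Wikstr\"om's results on Jensen measures~\cite{wikstrom}. For the negative poles it extends Edwards' duality theorem to cones without constants, applies this to two cones of quotients $(u/|\phi|)^*$, compares their Jensen measures by Wikstr\"om's approximation theorem, and modifies $v$ to make it continuous near a given point. Dieu, Long and Hieu \cite[Theorem~1.5]{dlh} later avoided duality, on a larger class of domains, by combining Walsh's method with the Kat\v{e}tov--Tong insertion theorem. Their continuity result requires $\phi$ to be bounded from below, and they note that their technique does not remove this restriction \cite[Remark~1.6(a)]{dlh}.

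We prove the full theorem by comparing $\phi$ with its truncation $\phi_k$ at the levels $\pm k$. For $\eps>0$ and $k$ large, the map $u \mapsto u-\eps w$ takes competitors for $P\phi$ to competitors for $P\phi_k$, and the map $u \mapsto u+\eps v$ goes the other way. Hence $P\phi_k \to P\phi$ uniformly wherever $v$ and $w$ are bounded. Since $v$ and $w$ enter only as error terms, their discontinuities do no harm, and we never have to produce continuous competitors for $P\phi$.

Perturbing by a small multiple of a singular function is the classical Phragm\'en--Lindel\"of device. The first of the two maps is used to obtain upper bounded minorants in \cite[Proposition~2.3]{nilsson}, and again in \cite{dlh} and \cite[Proposition~3.4]{wikstrom2}. What is added here is its pairing with the second map, which gives a two-sided estimate and makes the other tools above unnecessary.

Section~\ref{sec:bounded} gives Walsh's argument for bounded functions, and Section~\ref{sec:poles} deduces Nilsson's theorem. We use only the maximum principle and the facts that plurisubharmonicity is local and is preserved by translations, sums, positive multiples and finite maxima.

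\section{Envelopes of bounded functions}\label{sec:bounded}

The following result is classical, and the translation argument is due to Walsh~\cite{walsh}. We include the proof to keep the paper self-contained.

\begin{proposition}\label{prop:walsh}
Let $\Omega$ be a bounded B-regular domain, and let $f\colon\bar\Omega\to\R$ be continuous. Then $Pf$ is real-valued and continuous on $\bar\Omega$, and $Pf=f$ on $\bd\Omega$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Take $g_0,h \in \psh(\Omega)\cap C(\bar\Omega)$ with $g_0=f$ and $h=-|z|^2$ on $\bd\Omega$. The plurisubharmonic function $\rho=h+|z|^2$ vanishes on $\bd\Omega$, and it is not constant because $-|z|^2$ is not plurisubharmonic. By the maximum principle, $\rho<0$ in $\Omega$. Since $\{g_0 \ge f+\eps\}$ is a compact subset of $\Omega$, for large $A>0$ the function $g=g_0+A\rho$ satisfies
\[
 g \le f+\eps \ \text{ on } \bar\Omega, \qquad g=f \ \text{ on } \bd\Omega.
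\]
Thus $g-\eps \le Pf \le f$ on $\bar\Omega$. These two bounds are continuous and differ by $\eps$ on $\bd\Omega$. As $\eps$ is arbitrary, $Pf$ equals $f$ and is continuous at every boundary point.

For the interior, choose $\delta>0$ so that $f$ and $g$ each vary by less than $\eps$ between points of $\bar\Omega$ at distance less than $\delta$. Given $u\in\psh(\Omega)$ with $u\le f$, and $t\in\C^n$ with $|t|<\delta$, define on $\Omega$
\[
 \tilde u(z)=
 \begin{cases}
 \max\{u(z+t),\, g(z)+\eps\}, & \text{if } z+t\in\Omega,\\
 g(z)+\eps, & \text{otherwise.}
 \end{cases}
\]
If $z\in\Omega$ and $z+t\in\bd\Omega$, then
\[
 u^*(z+t) \le f(z+t) = g(z+t) < g(z)+\eps,
\]
so $\tilde u=g+\eps$ near $z$. Hence $\tilde u\in\psh(\Omega)$. Both $u(z+t)$ and $g(z)+\eps$ are at most $f(z)+2\eps$, so $\tilde u-2\eps\le Pf$. Taking the supremum over $u$ gives
\[
 Pf(z+t) \le Pf(z)+2\eps \qquad \text{whenever } z,\,z+t\in\Omega \text{ and } |t|<\delta.
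\]
The two points may be interchanged, so $Pf$ is continuous in $\Omega$.
\end{proof}

\section{Envelopes of functions with poles}\label{sec:poles}

The poles of $\phi$ are controlled by the following notion from \cite[Definition~2.1]{nilsson}.

\begin{definition}\label{def:strong}
A lower semicontinuous function $w\colon\bar\Omega\to(-\infty,+\infty]$ with $-w\in\psh(\Omega)$ is a \textit{strong majorant} of $\phi$ if $w=+\infty$ wherever $\phi=+\infty$, and $w(z)/\phi(z)\to+\infty$ as $\phi(z)\to+\infty$. A \textit{strong minorant} of $\phi$ is the negative of a strong majorant of $-\phi$.
\end{definition}

For $k>0$, let
\[
 \phi_k=\max\big\{-k,\min\{\phi,k\}\big\}.
\]
This function is real-valued and continuous on $\bar\Omega$.

\begin{lemma}\label{lem:truncation}
Let $v\le 0$ be a strong minorant and $w\ge0$ a strong majorant of $\phi$, and let $\eps>0$. Then for all sufficiently large $k$,
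\[
 \phi_k+\eps v \le \phi \le \phi_k+\eps w \qquad \text{on } \Omega.
\]
\end{lemma}

\begin{proof}
For large $k$, Definition~\ref{def:strong} gives $\phi\le\eps w$ on the set $\{\phi>k\}$, where $\phi_k=k>0$. Off this set, $\phi\le\phi_k$ and $w\ge0$. This proves the second inequality. The first is the second applied to $-\phi$ and $-v$.
\end{proof}

Nilsson's theorem now follows, together with the boundary values of the envelope.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded B-regular domain. Suppose that $\phi^*=\phi_*$ on $\bar\Omega$, and that $\phi$ has a strong minorant $v$ and a strong majorant $w$. Then $P\phi$ is finite and continuous at every point of
\[
 G=\{z \in \bar\Omega \suchthat v_*(z) \neq -\infty\} \cap \{z \in \bar\Omega \suchthat w^*(z) \neq +\infty\}.
\]
Moreover, $P\phi_k\to P\phi$ locally uniformly on $G$, and $P\phi=\phi$ on $G\cap\bd\Omega$.
\end{theorem}

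\begin{proof}
By semicontinuity on the compact set $\bar\Omega$, the function $v$ is bounded from above and $w$ is bounded from below. Lowering $v$ and raising $w$ by a constant affects neither the hypotheses nor $G$, so we may assume that $v\le0\le w$.

Let $\eps>0$, and let $k$ be large enough for Lemma~\ref{lem:truncation}. For $u\in\psh(\Omega)$, the functions $u-\eps w$ and $u+\eps v$ are plurisubharmonic, and the lemma shows that on $\Omega$
\begin{equation}\label{eq:exchange}
 u\le\phi \implies u-\eps w\le\phi_k,
 \qquad\qquad
 u\le\phi_k \implies u+\eps v\le\phi.
\end{equation}

Each point of $G$ has a relatively open neighborhood $N\subset\bar\Omega$ such that $v\ge -M$ and $w\le M$ on $N\cap\Omega$, for a constant $M$ independent of $\eps$ and $k$. Both operations in~\eqref{eq:exchange} lower $u$ by at most $\eps M$ on $N\cap\Omega$, and therefore lower $u^*$ by at most $\eps M$ on $N$. Taking suprema over $u$, we obtain
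\[
 P\phi_k-\eps M \le P\phi \le P\phi_k+\eps M \qquad \text{on } N.
\]
Thus $P\phi_k\to P\phi$ uniformly on $N$. By Proposition~\ref{prop:walsh}, each $P\phi_k$ is finite and continuous, and equals $\phi_k$ on $\bd\Omega$. Hence $P\phi$ is finite and continuous on $N$, and equals $\lim_k \phi_k=\phi$ on $N\cap\bd\Omega$.
\end{proof}

\begin{remark}
B-regularity enters only through Proposition~\ref{prop:walsh}. The convergence $P\phi_k\to P\phi$ is locally uniform on $G$ for every bounded domain.
\end{remark}

\begin{remark}
At a point $z_0\in\Omega$, one more classical fact lets us weaken $w^*(z_0)\neq+\infty$ to $w(z_0)\neq+\infty$. Indeed, if also $v_*(z_0)\neq-\infty$, then \eqref{eq:exchange} and the continuity of $P\phi_k$ give
\[
 (P\phi)_*(z_0) \ge P\phi_k(z_0)+\eps v_*(z_0) \ge P\phi(z_0)-\eps\big(w(z_0)-v_*(z_0)\big),
\]
so $P\phi$ is lower semicontinuous at $z_0$. The competitors for $P\phi$ lie below the locally integrable function $k+\eps w$, so by the sub-mean value inequality they are locally uniformly bounded from above. The upper regularization of the supremum of such a family is plurisubharmonic \cite[Section~2.9]{klimek}. Since $(P\phi)^*\le\phi$, it is itself a competitor, and so $P\phi$ is upper semicontinuous in $\Omega$.
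\end{remark}

\begin{thebibliography}{9}

\bibitem{dlh}
N.~Q. Dieu, T.~V. Long and T.~D. Hieu,
\textit{Dirichlet problem for plurisubharmonic functions on bounded quasi B-regular domains in $\C^n$},
preprint (2025), arXiv:2509.12063.

\bibitem{klimek}
M.~Klimek,
\textit{Pluripotential Theory},
Oxford University Press, 1991.

\bibitem{nilsson}
M.~Nilsson,
\textit{Continuity of envelopes of unbounded plurisubharmonic functions},
Math. Z. \textbf{301} (2022), 3959--3971. Statements are numbered as in arXiv:2109.13625.

\bibitem{nilsson-wikstrom}
M.~Nilsson and F.~Wikstr\"om,
\textit{Quasibounded plurisubharmonic functions},
Internat. J. Math. \textbf{32} (2021); arXiv:2005.09505.

\bibitem{sibony}
N.~Sibony,
\textit{Une classe de domaines pseudoconvexes},
Duke Math. J. \textbf{55} (1987), 299--319.

\bibitem{walsh}
J.~B. Walsh,
\textit{Continuity of envelopes of plurisubharmonic functions},
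J. Math. Mech. \textbf{18} (1968), 143--148.

\bibitem{wikstrom}
F.~Wikstr\"om,
\textit{Jensen measures and boundary values of plurisubharmonic functions},
Ark. Mat. \textbf{39} (2001), 181--200.

\bibitem{wikstrom2}
F.~Wikstr\"om,
\textit{Perron envelopes with globally bounded minorants},
preprint (2026), arXiv:2607.24139.

\end{thebibliography}

\end{document}
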